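\documentclass[prd,preprint,tightenlines,nofootinbib,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\LQ}{\Lambda_{\rm QCD}}
\newcommand{\eL}{\varepsilon_\Lambda}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Vacuum energy from graviton exchange in QCD:\\
exact first-order formula and its leading term}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Graviton exchange in the QCD vacuum has been estimated to give an energy density $G\LQ^6$, multiplied by an undetermined factor that was argued to be small and positive. Keeping the same compensation hypothesis for the zeroth-order energy, we determine the leading term of this effect without a model of the vacuum. We first write the $O(G)$ energy as a gauge-independent integral over the stress-tensor correlator, exact in the strong coupling. The integral has a logarithmic divergence, which can be summed in closed form. If quarks are minimally coupled to gravity at a scale $M$, then $\eL=-\frac{5\pi}{2}G\langle(\bar\psi\gamma_\mu\gamma_5\psi)^2\rangle_M+\varepsilon_*$, where $\varepsilon_*$ is independent of $M$ and the corrections vanish as $M\to\infty$. In three-flavour QCD the first term grows as $G\LQ^6[\ln(M/\LQ)]^{0.753}$, and it survives in the chiral limit. At large $N$ it is negative and is fixed by the quark condensate. For $N=3$, vacuum saturation gives about $-2\times10^{-28}\,{\rm MeV}^4$, which exceeds the Dark Energy density in magnitude by almost seven orders. In pure gluodynamics there is no growing term. The constant $\varepsilon_*$ is not evaluated.
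\end{abstract}

\maketitle

\section{Introduction}

The accelerated expansion of the Universe \cite{SN} corresponds to a vacuum energy density of about $3\times10^{-35}\,{\rm MeV}^4$. Every known condensate of particle physics is larger by dozens of orders of magnitude, and the reason for their cancellation is unknown \cite{Weinberg}. One may nevertheless ask what remains if they do cancel in flat space. Zeldovich \cite{Zeldovich} observed that the gravitational interaction of vacuum fluctuations of mass $m$ leaves a density of order $Gm^6$, and Sakharov \cite{Sakharov} developed related ideas. For a hadronic $m$ this comes far closer to the observed value than $m^4$ does.

Several proposals connect this scale with QCD. They use the trace anomaly \cite{Schutzhold}, the response of the gluon condensate or of the topological sector to the expansion \cite{KV,UZ}, or the four-quark interaction induced by torsion \cite{Poplawski}. Graviton exchange itself, which needs nothing beyond QCD and General Relativity, was studied by Pasechnik, Beylin and Vereshkov \cite{PBV} and reviewed in Ref.~\cite{Review}. They used an effective one-loop gluon stress tensor and factorized its correlator, obtaining
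\begin{equation}
\eL=(1\pm0.5)\times10^{-29}\,\Delta\ {\rm MeV}^4 .
\label{old}
\end{equation}
The factor $\Delta$ is an integral of an unknown correlation function. It was assumed to be proportional to the square of the light quark masses, which gave $\Delta\simeq+3\times10^{-6}$ and agreement with observation. We know of no later calculation of this factor.

A number of results from other contexts bear on the problem. Stress-tensor correlators of QCD enter the formulas of induced gravity \cite{Adler,DM}, and their operator product expansion (OPE) through dimension four is given in Ref.~\cite{ZC}. The $O(G)$ vacuum energy of free massive fields was computed in Ref.~\cite{GM}. Baratella et al.\ \cite{Baratella} obtained the one-loop $O(G)$ counterterms of gauge theories from scattering amplitudes, for both minimal and non-minimal couplings. The QCD running of dimension-six operators is also known \cite{BM,BHJ}. Our method is the gravitational analogue of the Cottingham formula for electromagnetic mass shifts and of its renormalization by the OPE \cite{Cottingham}.

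The argument runs as follows. In Section II we state the assumptions and derive the form of the QCD response to a metric perturbation. In Section III we obtain the $O(G)$ energy to all orders in $\alpha_s$ and calculate the dimension-six term that controls its ultraviolet behaviour. This term is equivalent to a counterterm of Ref.~\cite{Baratella}, and we claim no novelty for the counterterm itself.

Section IV contains the main result, Eq.~(\ref{main}). The leading logarithms sum to a single condensate with coefficient $-5\pi G/2$, independent of the numbers of colours and flavours. Higher orders in $\alpha_s$ add only a convergent remainder. Thus the leading term is calculable and is parametrically larger than $G\LQ^6$. It is absent from Eq.~(\ref{old}). Section V discusses the consequences for Dark Energy and the limits of the result.

\section{QCD vacuum energy: zeroth order and its compensation}

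We work in Euclidean space, with $N$ colours, $n_f$ light flavours and $\{\gamma_\mu,\gamma_\nu\}=2\delta_{\mu\nu}$. The effective action of QCD in a metric $g_{\mu\nu}$ is defined by
\begin{equation}
e^{-W[g]}=\int DA\,D\psi\,D\bar\psi\,
\exp\Big\{-\int d^4x\sqrt g\,\Big[\tfrac14F^a_{\mu\nu}F_a^{\mu\nu}
+\bar\psi(\slashed D+m)\psi\Big]\Big\},
\end{equation}
where $D_\mu=\partial_\mu+ig_sA_\mu$ in flat space. Sums over flavours are implied. For a flat metric, $W$ equals the volume $V$ times the zeroth-order energy density $\varepsilon_0$.

We make three assumptions. The first two are those of Ref.~\cite{PBV}.
\begin{itemize}
\item \emph{Compensation.} The density $\varepsilon_0$ is cancelled, and so are the purely perturbative contributions to the vacuum energy. The cancellation may be due to a bare cosmological term or may occur within QCD.
\item \emph{Minimal coupling.} Gravity is described by the Einstein action, with no additional four-quark interaction of strength $G$. We impose this at a scale $M\lesssim M_{Pl}=G^{-1/2}$, which cuts off the graviton momentum.
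\item \emph{Standard OPE.} QCD correlators obey the usual short-distance expansion \cite{SVZ}. The condensates and the perturbative series are defined with one common prescription.
\end{itemize}

After compensation, gravity couples to
\begin{equation}
\widehat W[g]=W[g]-\varepsilon_0\int d^4x\sqrt g .
\end{equation}
Put $g_{\mu\nu}=\delta_{\mu\nu}+h_{\mu\nu}$. By Euclidean invariance, the term of $\widehat W$ linear in $h$ is a constant times $\int h_{\mu\mu}$. This constant is zero, because $\widehat W$ vanishes for every constant metric. General covariance then implies that the quadratic term is invariant under $h_{\mu\nu}\to h_{\mu\nu}+\partial_\mu\xi_\nu+\partial_\nu\xi_\mu$. Hence
\begin{equation}
\widehat W=-\frac18\int\frac{d^4q}{(2\pi)^4}\,h_{\mu\nu}(-q)
\Big[\Pi_2(Q^2)\mathcal P^{(2)}+\Pi_0(Q^2)\mathcal P^{(0)}\Big]_{\mu\nu\rho\sigma}
h_{\rho\sigma}(q)+O(h^3).
\label{hess}
\end{equation}
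Here $Q^2=q^2$ and, with $\pi_{\mu\nu}=\delta_{\mu\nu}-q_\mu q_\nu/Q^2$,
\begin{equation}
\mathcal P^{(0)}_{\mu\nu\rho\sigma}=\tfrac13\pi_{\mu\nu}\pi_{\rho\sigma},\qquad
\mathcal P^{(2)}_{\mu\nu\rho\sigma}=\tfrac12(\pi_{\mu\rho}\pi_{\nu\sigma}
+\pi_{\mu\sigma}\pi_{\nu\rho})-\mathcal P^{(0)}_{\mu\nu\rho\sigma}.
\end{equation}
The functions $\Pi_2$ and $\Pi_0$ are the spin-2 and spin-0 parts of the connected correlator of the full quark and gluon stress tensor, including contact terms. Since $\widehat W$ is stationary, they do not depend on the parametrization of the metric. They are regular at $Q=0$, up to logarithms from massless pions that multiply positive powers of $Q^2$.

The model behind Eq.~(\ref{old}) does not have the form (\ref{hess}). It takes $\langle F(x)F(0)\rangle$ to be a function $D(x)$ times a constant tensor, and it factorizes the four-point function. The correlator of two stress tensors is then $D^2(x)$ times a constant tensor, which is conserved at $x\ne0$ only if $D$ is constant. We therefore work with $\Pi_2$ and $\Pi_0$ directly.

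\section{QCD vacuum energy: first order in the gravitational constant}

\subsection{Exact one-graviton formula}

The quadratic Einstein action and the graviton propagator are
\begin{equation}
S_E=\frac1{64\pi G}\int\frac{d^4q}{(2\pi)^4}\,Q^2\,
h\big(\mathcal P^{(2)}-2\mathcal P^{(0)}\big)h,\qquad
\langle hh\rangle=\frac{32\pi G}{Q^2}\Big(\mathcal P^{(2)}-\frac12\mathcal P^{(0)}\Big)+\dots
\end{equation}
The omitted terms depend on the gauge. They are longitudinal and give zero when contracted with Eq.~(\ref{hess}).

Each graviton line carries a factor $G$ and each Einstein vertex a factor $1/G$. Since $\widehat W$ has no one-graviton vertex, the only $O(G)$ vacuum graph that involves QCD is the vertex (\ref{hess}) closed by one propagator. Using $\tr\mathcal P^{(2)}=5$, $\tr\mathcal P^{(0)}=1$ and $d^4q/(2\pi)^4\to Q^2dQ^2/16\pi^2$, we find
\begin{equation}
\eL=-\frac{G}{4\pi}\int_0^{M^2}dQ^2\,\mathcal F(Q^2),\qquad
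\mathcal F=5\Pi_2-\tfrac12\Pi_0 .
\label{exact}
\end{equation}
This formula is exact in the strong interaction and converges in the infrared. It is independent of the graviton gauge even at finite $M$.

In the chiral limit the OPE reads
\begin{equation}
\mathcal F=c_0Q^4+c_4\langle\alpha_sF^2\rangle
+\frac1{Q^2}\Big[\sum_{i=1}^4C_i\langle O_i\rangle_Q+C_F'\langle O_F\rangle_Q\Big]
+O\Big(\frac{\LQ^8}{Q^4}\Big),
\label{ope}
\end{equation}
with logarithms understood in the last term. The subscript on an average is the renormalization scale. The stress tensor is not renormalized, so the bracket is scale invariant and its coefficients are power series in $\alpha_s(Q)$.

Only operators that respect parity and the chiral symmetry can appear. At dimension six they are
\begin{equation}
\begin{aligned}
O_1&=(\bar\psi\gamma_\mu T^a\psi)^2, &\qquad O_2&=(\bar\psi\gamma_\mu\gamma_5T^a\psi)^2,\\
O_3&=(\bar\psi\gamma_\mu\psi)^2, & O_4&=(\bar\psi\gamma_\mu\gamma_5\psi)^2,
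\end{aligned}
\end{equation}
and the three-gluon operator
\begin{equation}
O_F=F_{\mu\nu}K_{\mu\lambda}F_{\lambda\nu},\qquad
K_{\mu\lambda}=[D_\mu,D_\lambda]\ \text{in the adjoint representation}.
\end{equation}
Each quark bilinear is summed over flavours. The $O_i$ equal the corresponding Minkowski operators in signature $(+,-,-,-)$.

The first two terms of Eq.~(\ref{ope}) give contributions $GM^6$ and $GM^2\langle\alpha_sF^2\rangle$ to Eq.~(\ref{exact}), each multiplied by a series in $\alpha_s(M)$. The first is perturbative and is compensated by assumption. The second is a shift of the gauge coupling, and it becomes part of $\varepsilon_0$ when that is expressed through the physical $\LQ$. We write $\eL(M)$ for what remains. Its dependence on $M$ is governed by the bracket in Eq.~(\ref{ope}), which we now calculate.

\subsection{Dimension-six term of the stress-tensor correlator}

We use the external-field method \cite{NSVZ} and keep terms linear in the quark mass. By the equations of motion, the trace of the classical stress tensor is proportional to $m\bar\psi\psi$. At tree level, therefore, $\Pi_0$ is a polynomial in $Q^2$ up to $O(m^2)$, and only $\Pi_2$ is needed.

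Choose
\begin{equation}
h_{\mu\nu}=2e_{\mu\nu}\cos(q\cdot x),\qquad q=Qn,\qquad
e_{\mu\mu}=e_{\mu\nu}n_\nu=0,\qquad e_{\mu\nu}e_{\mu\nu}=1 .
\end{equation}
Then Eq.~(\ref{hess}) gives $\widehat W/V=-\Pi_2/4$. Vertices quadratic in $h$ contribute polynomials in $Q$, and the linear vertex is
\begin{equation}
S_1=-\frac12\int d^4x\,h_{\mu\nu}\big(F^a_{\mu\alpha}F^a_{\nu\alpha}
+\bar\psi\gamma_\mu D_\nu\psi\big).
\end{equation}
Split the fields as $A\to A+a$ and $\psi\to\psi+\chi$, where $a$ and $\chi$ carry the large momentum $\pm q$. With $P_\mu=-iD_\mu$, the soft fields satisfy
\begin{equation}
\slashed P\psi=im\psi,\qquad
(D_\mu F_{\mu\nu})^a=\cJ^a_\nu\equiv ig_s\bar\psi\gamma_\nu T^a\psi,\qquad
\cJ^2=-g_s^2O_1 .
\label{eom}
\end{equation}

The part of $S_1$ linear in the hard fields is $a\cdot j+\bar\chi\zeta+\bar\zeta\chi$. An index $n$ will denote contraction with $n_\mu$. The $e^{iq\cdot x}$ components of the sources are
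\begin{equation}
j_\alpha=-iQu_\alpha+v_\alpha,\qquad
\zeta=-\tfrac i2E\psi,\qquad \bar\zeta=-\tfrac i2\bar\psi E,
\end{equation}
where
\begin{equation}
u_\alpha=e_{\alpha\mu}F_{\mu n},\qquad
v_\alpha=e_{\mu\nu}D_\nu F_{\mu\alpha}+\tfrac12e_{\alpha\mu}\cJ_\mu,\qquad
E=e_{\mu\nu}\gamma_\mu P_\nu .
\end{equation}
In the background Feynman gauge the quadratic Lagrangian is
\begin{equation}
\tfrac12a(-D^2-2K)a+\bar\chi(i\slashed P+m)\chi
+ig_s(\bar\chi\slashed a\psi+\bar\psi\slashed a\chi),
\end{equation}
and the hard gluon propagator has the expansion
\begin{equation}
\frac1{Q^2-2iQD_n-D^2-2K}=\frac1{Q^2}+\frac{2iD_n}{Q^3}
+\frac{D^2+2K-4D_n^2}{Q^4}+\dots
\end{equation}

Eliminating $\chi$ produces three terms. The first is $-\bar\zeta(i\slashed P+m)^{-1}\zeta$. The second is an additional gluon source,
\begin{equation}
j'^a_\alpha=\frac{ig_s}{2Q}\,\bar\psi\big(T^a\gamma_\alpha\slashed nE
-E\slashed n\gamma_\alpha T^a\big)\psi+\dots,
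\end{equation}
in whose second part $E$ acts on $\bar\psi$ by partial integration. The third is quadratic in $a$ and contributes only from dimension seven.

We now eliminate $a$ and add the two signs of $q$. The dimension-six part of $\widehat W/V$ is $(S_{gg}+S_{qq}+S_{qg})/Q^2$, with
\begin{align}
S_{gg}&=-\big\langle(v+2D_nu)^2-(D_\lambda u)^2+2u_\alpha K_{\alpha\beta}u_\beta\big\rangle,
\label{gg}\\
S_{qq}&=\tfrac i2\big\langle\bar\psi E\slashed n(\slashed P-im)\slashed nE\psi\big\rangle,
\label{qq}\\
S_{qg}&=g_s\big\langle\bar\psi(\slashed u\slashed nE-E\slashed n\slashed u)\psi\big\rangle .
\label{qg}
\end{align}
The last expression is the cross term between $j$ and $j'$. In Eqs.~(\ref{qq}) and (\ref{qg}) all derivatives act to the right.

\emph{Gluon term.} Euclidean invariance and the Bianchi identity leave two constants in $\langle DF\,DF\rangle$. With no sum over repeated Lorentz indices, and for $k,l\neq2$,
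\begin{equation}
\langle(D_1F_{23})^2\rangle=2C,\qquad
\langle D_1F_{23}D_2F_{13}\rangle=C,\qquad
\langle D_kF_{k2}D_lF_{l2}\rangle=B+3C\delta_{kl}.
\end{equation}
Summing over indices gives $\langle\cJ^2\rangle=36(B+C)$ and $\langle(D_\lambda F_{\mu\nu})^2\rangle=24B+120C$. The Bianchi identity and partial integration give $\langle(D_\lambda F_{\mu\nu})^2\rangle=2\langle\cJ^2+O_F\rangle$. Hence
\begin{equation}
B=\frac{\langle\cJ^2\rangle}{72}-\frac{\langle O_F\rangle}{48},\qquad
C=\frac{\langle\cJ^2\rangle}{72}+\frac{\langle O_F\rangle}{48}.
\end{equation}
Take $n$ along the fourth axis and $e_{12}=e_{21}=1/\sqrt2$. Then $\sqrt2\,u=(F_{24},F_{14},0,0)$ and
\begin{equation}
\begin{aligned}
\sqrt2\,(v+2D_4u)_1&=-\tfrac12D_1F_{12}+\tfrac12D_3F_{32}-\tfrac32D_4F_{42},\\
\sqrt2\,(v+2D_4u)_3&=D_2F_{13}+D_1F_{23}.
\end{aligned}
\end{equation}
The mean squares of these two expressions are $\frac94B+\frac{33}4C$ and $6C$. Components 2 and 4 give the same two values. Also $\langle(D_\lambda u)^2\rangle=2B+10C$ and $\langle2uKu\rangle=-\langle O_F\rangle/12$. Therefore
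\begin{equation}
S_{gg}=-\Big(\frac14B+\frac{17}4C-\frac1{12}\langle O_F\rangle\Big)
=-\frac1{16}\langle\cJ^2\rangle .
\label{Sgg}
\end{equation}
The three-gluon condensate has cancelled.

\emph{Quark terms.} Let $\Gamma$ be any Dirac matrix, and let $\gamma_{\mu\nu}$ and $\gamma_{\nu\beta\sigma}$ be antisymmetrized products. Up to terms of higher order in $m$, the Dirac equation for $\psi$ and $\bar\psi$ gives
\begin{align}
\langle\bar\psi\Gamma P_\mu P_\nu\psi\rangle&=\tfrac14f\,\tr\Gamma(3\delta_{\mu\nu}+\gamma_{\mu\nu}),\qquad
\langle\bar\psi\Gamma P_\nu P_\beta P_\sigma\psi\rangle=\tfrac14\tr\Gamma X_{\nu\beta\sigma},\nonumber\\
X_{\nu\beta\sigma}&=r_1(\delta_{\nu\beta}\gamma_\sigma+\delta_{\beta\sigma}\gamma_\nu)
+r_2\,\delta_{\nu\sigma}\gamma_\beta+r_3\,\gamma_{\nu\beta\sigma},
\end{align}
with $5r_1+r_2=3imf$ and $r_2-r_1+2r_3=imf$. Here $12f=\langle\bar\psi P^2\psi\rangle$ is the mixed quark--gluon condensate.

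A third relation comes from $[P_\mu,[P_\mu,P_\nu]]=-g_s\cJ_\nu$. Inserting this identity between $\bar\psi\gamma_\nu$ and $\psi$ gives $24imf-16r_1-32r_2=i\langle\cJ^2\rangle$. The solution is
\begin{equation}
(r_1,r_2,r_3)=\frac{i\langle\cJ^2\rangle}{144}\,(1,-5,3)+\frac{imf}2\,(1,1,1).
\end{equation}

In Eq.~(\ref{qq}) write $\slashed n\slashed P\slashed n=I_{\alpha\beta}\gamma_\alpha P_\beta$, with $I_{\alpha\beta}=2n_\alpha n_\beta-\delta_{\alpha\beta}$. The $r_1$ structure drops out because $e_{\mu\nu}\gamma_\mu\gamma_\nu=0$. The $r_2$ and $r_3$ structures are both proportional to $2\tr(eIe)-\tr I\,\tr e^2=-2+2=0$. Only the explicit mass term remains:
\begin{equation}
S_{qq}=\tfrac12m\langle\bar\psi E^2\psi\rangle=2mf .
\label{Sqq}
\end{equation}

In Eq.~(\ref{qg}) use $g_sF_{\mu n}=i[P_\mu,P_n]$. For $\mu$ and $\sigma$ transverse to $n$,
\begin{equation}
\begin{aligned}
X_{\mu n\sigma}-X_{n\mu\sigma}&=-\slashed n\big[(r_1-r_2)\delta_{\mu\sigma}+2r_3\gamma_{\mu\sigma}\big],\\
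X_{\sigma\mu n}-X_{\sigma n\mu}&=+\slashed n\big[(r_1-r_2)\delta_{\mu\sigma}+2r_3\gamma_{\sigma\mu}\big].
\end{aligned}
\end{equation}
Taking the traces, each of the two terms in Eq.~(\ref{qg}) contributes $i(r_1-r_2+2r_3)$. Thus
\begin{equation}
S_{qg}=-\frac16\langle\cJ^2\rangle-2mf .
\label{Sqg}
\end{equation}

The mixed condensate cancels between Eqs.~(\ref{Sqq}) and (\ref{Sqg}), and the sum of the three terms is $-\frac{11}{48}\langle\cJ^2\rangle$. The dimension-six parts of the correlators are therefore
\begin{equation}
\Pi_2^{(6)}=-\frac{11}{12}\,\frac{g_s^2\langle O_1\rangle}{Q^2},\qquad
\mathcal F^{(6)}=-\frac{55}{12}\,\frac{g_s^2\langle O_1\rangle}{Q^2}.
\label{six}
\end{equation}
In Eq.~(\ref{ope}) this means $C_1=-\frac{55\pi}{3}\alpha_s+O(\alpha_s^2)$, $C_{2,3,4}=O(\alpha_s^2)$ and $C_F'=O(\alpha_s)$.

There are independent checks. The factor $55/12$ was found in Ref.~\cite{Baratella} for the gauge channels of the four-fermion divergence, by an on-shell calculation. The cancellation of $O_F$ is required by the helicity selection rule of that paper. The cancellation of $mf$ corresponds to the finiteness of the gravitational correction to the anomalous magnetic moment \cite{BG}.

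\section{Leading term of the $\Lambda$-term}

We return to the chiral limit. Differentiating Eq.~(\ref{exact}) and using Eq.~(\ref{six}), we obtain
\begin{equation}
\frac{d\eL}{d\ln M}=\frac{55}6\,G\,\alpha_s(M)\langle O_1\rangle_M+G\,\mathcal R(M).
\label{flow}
\end{equation}
To all orders in the strong coupling, the remainder has the form
\begin{equation}
\mathcal R=O\big(\alpha_s^2\langle O_i\rangle_M\big)+O\big(\alpha_s\langle O_F\rangle_M\big)
+O\big(\LQ^8/M^2\big).
\label{rem}
\end{equation}

To integrate Eq.~(\ref{flow}) we need the running of the operators. We quote it from Eqs.~(28) and (29) of Ref.~\cite{BM}, removing the factor $g_s^2$ that is included there in the four-quark operators. With $b=\frac{11}3N-\frac23n_f$,
\begin{equation}
\frac{dO_i}{d\ln\mu}=-\frac{\alpha_s}{4\pi}\gamma_{ij}O_j,\qquad
\frac{dO_F}{d\ln\mu}=-\frac{\alpha_s}{4\pi}(12N-2b)\,O_F,
\label{rg}
\end{equation}
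\begin{equation}
\gamma=\begin{pmatrix}
\frac83n_f-3N-\frac4{3N}&3N-\frac{12}N&0&3-\frac3{N^2}\\[1mm]
3N-\frac{40}{3N}&-3N&3-\frac3{N^2}&0\\[1mm]
\frac83&12&0&0\\[1mm]
\frac{44}3&0&0&0
\end{pmatrix}.
\label{gamma}
\end{equation}
At one loop the four-quark and three-gluon operators do not mix.

The last row of $\gamma$ has a single entry, and that entry multiplies the operator that appears in Eq.~(\ref{flow}):
\begin{equation}
\frac{d\langle O_4\rangle_M}{d\ln M}=-\frac{11}{3\pi}\,\alpha_s(M)\langle O_1\rangle_M+\dots
\end{equation}
The two-loop and higher corrections to this equation are again of the form (\ref{rem}). Since $\frac{5\pi}2\cdot\frac{11}{3\pi}=\frac{55}6$, the leading term of Eq.~(\ref{flow}) is a total derivative, and
\begin{equation}
\frac{d}{d\ln M}\Big[\eL+\frac{5\pi}2G\langle O_4\rangle_M\Big]=G\,\mathcal R'(M),
\label{total}
\end{equation}
where $\mathcal R'$ is of the form (\ref{rem}).

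It remains to bound $\mathcal R'$. Let $L=\ln(M/\LQ)$, so that $\alpha_s\simeq2\pi/(bL)$. Let $\lambda_1$ be the lowest eigenvalue of $\gamma$, and put $p=-\lambda_1/2b$. Equation (\ref{rg}) gives $\langle O_i\rangle_M=O(\LQ^6L^p)$. It also gives $\langle O_F\rangle_M=O(\LQ^6L^{1-6N/b})$, up to an admixture of $\alpha_s^2\langle O_i\rangle$ from higher loops. Since $6N/b\ge18/11$,
\begin{equation}
\mathcal R'=\LQ^6\big[O(L^{p-2})+O(L^{-18/11})\big].
\end{equation}
This is integrable in $L$ whenever $p<1$. The eigenvalues of Eq.~(\ref{gamma}) give
\begin{equation}
p=0.753\ \ (N=n_f=3),\qquad p=0.910\ \ (N=3,\ n_f=6),\qquad p=\tfrac9{11}\ \ (N\to\infty).
\end{equation}
In all these cases the bracket in Eq.~(\ref{total}) has a finite limit $\varepsilon_*$ as $M\to\infty$. We arrive at the main result:
\begin{equation}
\boxed{\;\eL(M)=-\frac{5\pi}2\,G\,\big\langle(\bar\psi\gamma_\mu\gamma_5\psi)^2\big\rangle_M
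+\varepsilon_*+O\big(G\LQ^6L^{p-1}\big).\;}
\label{main}
\end{equation}
The first term scales as $G\LQ^6L^p$, while $\varepsilon_*$ is of order $G\LQ^6$. No factorization of condensates has been used. A different shape of the cutoff, or loop-sized four-quark couplings at the scale $M$, would change $\eL$ by $O(G\alpha_s\langle O_i\rangle_M)$. Such a change lies within the error term.

We now evaluate the growing term in three cases.

\emph{Pure gluodynamics.} There are no four-quark operators, and $d\eL/d\ln M=O(G\LQ^6L^{-18/11})$. Hence $\eL$ tends to a constant, with corrections of relative order $L^{-7/11}$, and Zeldovich's scaling holds. This depends on the cancellation of $O_F$ in Eq.~(\ref{Sgg}). Without it, $\eL$ would grow as $L^{4/11}$.

\emph{Large $N$.} Let $\Sigma=\sum_q\langle\bar qq\rangle^2$, which is of order $N^2$. In the 't~Hooft limit at fixed $n_f$ \cite{tHooft}, products of colour-singlet bilinears factorize. A Fierz transformation then gives $\langle O_1\rangle=-\frac12\Sigma+O(N)$. The quark condensate runs according to $d\Sigma/d\ln\mu=6N(\alpha_s/4\pi)\Sigma$. Equation (\ref{flow}) integrates to
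\begin{equation}
\eL\big|_{\rm growing}=-\frac{55\pi}{18N}\,G\sum_q\langle\bar qq\rangle_M^2\ \propto\ -L^{9/11},
\label{largeN}
\end{equation}
at leading order in $1/N$. This is strictly negative whenever chiral symmetry is broken. It is also independent of the prescription for the perturbative series, because $\langle\bar qq\rangle$ is an order parameter. One should factorize $O_1$ here rather than $O_4$, whose factorized and connected parts are both of order $N$.

\emph{Three colours and three flavours.} The characteristic equation of $\gamma$ is
\begin{equation}
9\lambda^4+94\lambda^3-728\lambda^2-3904\lambda+11264=0,
\end{equation}
with roots $\lambda_k=-13.548,\ -5.978,\ 2.268,\ 6.814$, in agreement with Ref.~\cite{BHJ}. Let $o_i=\langle O_i\rangle_{\mu_0}$ at a hadronic scale $\mu_0$, and let $\eta=\alpha_s(\mu_0)/\alpha_s(M)$. The first component of $(\lambda-\gamma)^{-1}o$ is $\mathcal N(\lambda)/\prod_k(\lambda-\lambda_k)$, where
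\begin{equation}
\mathcal N(\lambda)=(\lambda^2+9\lambda-32)\big(\lambda o_1+\tfrac83o_4\big)
+5\lambda^2o_2+\tfrac{40}3\lambda o_3 .
\end{equation}
Its residues are $w_k=\mathcal N(\lambda_k)/\prod_{j\ne k}(\lambda_k-\lambda_j)$. To leading logarithmic accuracy,
\begin{equation}
\langle O_1\rangle_M=\sum_kw_k\,\eta^{-\lambda_k/18},\qquad
\eL(M)-\eL(\mu_0)=\frac{110\pi}3\,G\sum_kw_k\,\frac{1-\eta^{-\lambda_k/18}}{\lambda_k}.
\label{N3}
\end{equation}
For large $\eta$ the dominant term is
\begin{equation}
\eL\simeq G\,\big(1.40\,o_1-3.20\,o_2+0.63\,o_3-0.28\,o_4\big)\,\eta^{0.753}.
\label{dom}
\end{equation}

A numerical value requires the four condensates, and only here do we use an approximation for them. Vacuum saturation \cite{SVZ} gives
\begin{equation}
(o_1,o_2,o_3,o_4)=\big(-\tfrac49,\ \tfrac49,\ -\tfrac13,\ \tfrac13\big)\,\Sigma(\mu_0).
\end{equation}
All four terms of Eq.~(\ref{dom}) are then negative. The sign of the result thus depends only on the signs of the condensates, and not on their magnitudes. With these values
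\begin{equation}
\mathcal N=-\tfrac49\Sigma\,(\lambda+8)(\lambda-2)(\lambda-4),\qquad
w_k=-\tfrac49\Sigma\times(0.621,\ 0.202,\ 0.008,\ 0.169).
\end{equation}
Every $w_k$ is negative, so in this approximation $\eL$ decreases with $M$ at all scales above $\mu_0$.

We take the one-loop coupling with $\LQ=160$ MeV, as in Ref.~\cite{PBV}, together with $\mu_0=2$ GeV and the representative value $\langle\bar qq\rangle_{\mu_0}=-(270\,{\rm MeV})^3$. Then $G\Sigma=7.8\times10^{-30}\,{\rm MeV}^4$. For $M=M_{Pl}$ we have $\eta=18.1$, and
\begin{align}
\eL(M)-\eL(\mu_0)&\simeq-22\,G\Sigma\simeq-1.7\times10^{-28}\ {\rm MeV}^4,
\label{num}\\
\frac{d\eL}{d\ln M}&\simeq-0.38\,G\Sigma\simeq-3\times10^{-30}\ {\rm MeV}^4 .
\label{slope}
\end{align}
Lowering $M$ to $10^{16}$ GeV changes the factor 22 to 19. Because of vacuum saturation, these numbers are estimates that may be off by a factor of a few.

\section{Discussion and conclusions}

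Equation (\ref{exact}) gives the one-graviton vacuum energy of QCD to all orders in the strong coupling, and Eq.~(\ref{main}) gives its leading term. Under the compensation hypothesis of Ref.~\cite{PBV}, they change the estimate (\ref{old}) in three ways.
\begin{itemize}
\item \emph{Scaling.} With quarks, the energy scales as $G\LQ^6[\ln(M/\LQ)]^p$ with a known exponent and a known coefficient. The simple law $G\LQ^6$ is recovered in pure gluodynamics.
\item \emph{Size.} The leading term survives at $m_q=0$, and its coefficient function has no correction linear in $m_q$ at leading order. The suppression $\Delta\propto m_q^2$ therefore does not apply to it. In the units of Eq.~(\ref{old}), the estimate (\ref{num}) corresponds to $\Delta\approx-17$ rather than $+3\times10^{-6}$.
\item \emph{Sign.} The leading term is negative. This is a derived result at large $N$. For $N=3$ it holds if the four condensates have the signs given by vacuum saturation.
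\end{itemize}

We have not computed $\varepsilon_*$. It depends on $\Pi_2$ and $\Pi_0$ at hadronic momenta and on the precise meaning given to the compensation of perturbative terms, a difficulty familiar from induced gravity \cite{David}. For $N=3$ that prescription also enters the flavour-singlet condensates \cite{BHJ}. Since $L^p$ grows slowly, $\varepsilon_*$ may be numerically comparable to the value (\ref{num}). Our result is therefore not a prediction of the total cosmological constant.

The consequence for Dark Energy does not depend on $\varepsilon_*$, which drops out of Eq.~(\ref{slope}). According to that estimate, a relative change of $10^{-5}$ in $M$ shifts $\eL$ by the whole observed density. A cancellation among hadronic fluctuations, which is insensitive to $M$, cannot then account for the observed value. A further cancellation between hadronic and Planck-scale quantities would be needed, accurate to about one part in $10^7$.

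The coefficient in Eq.~(\ref{main}) refers to minimal coupling. An extra term $\xi GO_4$ in the Minkowski Lagrangian at the scale $M$ replaces $5\pi/2$ by $5\pi/2+\xi$. For comparison, the Einstein--Cartan interaction used in Ref.~\cite{Poplawski} has $|\xi|=3\pi/2$. Graviton exchange thus produces the same operator without any torsion, and with a larger coefficient.

We have left out heavy-quark thresholds and the electroweak interactions, which will modify the evolution and the numbers in Eqs.~(\ref{num}) and (\ref{slope}). Including them is the natural next step. Lattice determinations of the condensates $o_i$ and of the two functions in Eq.~(\ref{exact}) would then remove the remaining hadronic uncertainty within a given compensation prescription.

\begin{thebibliography}{99}

\bibitem{SN} A.~G.~Riess et al., Astron. J. {\bf 116}, 1009 (1998); S.~Perlmutter et al., Astrophys. J. {\bf 517}, 565 (1999).

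\bibitem{Weinberg} S.~Weinberg, Rev. Mod. Phys. {\bf 61}, 1 (1989).

\bibitem{Zeldovich} Ya.~B.~Zeldovich, JETP Lett. {\bf 6}, 316 (1967).

\bibitem{Sakharov} A.~D.~Sakharov, Sov. Phys. Dokl. {\bf 12}, 1040 (1968).

\bibitem{Schutzhold} R.~Sch\"utzhold, Phys. Rev. Lett. {\bf 89}, 081302 (2002).

\bibitem{KV} F.~R.~Klinkhamer and G.~E.~Volovik, Phys. Rev. D {\bf 79}, 063527 (2009), arXiv:0811.4347.

\bibitem{UZ} F.~R.~Urban and A.~R.~Zhitnitsky, Nucl. Phys. B {\bf 835}, 135 (2010); D.~H.~Lee, C.~van de Bruck, E.~Di Valentino, L.~Van Waerbeke and A.~Zhitnitsky, arXiv:2606.20036.

\bibitem{Poplawski} N.~J.~Pop{\l}awski, Annalen Phys. {\bf 523}, 291 (2011).

\bibitem{PBV} R.~Pasechnik, V.~Beylin and G.~Vereshkov, JCAP {\bf 06}, 011 (2013), arXiv:1302.6456.

\bibitem{Review} R.~Pasechnik, Universe {\bf 2}, 4 (2016), arXiv:1605.07610.

\bibitem{Adler} A.~Zee, Phys. Rev. D {\bf 23}, 858 (1981); S.~L.~Adler, Rev. Mod. Phys. {\bf 54}, 729 (1982).

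\bibitem{DM} J.~F.~Donoghue and G.~Menezes, Phys. Rev. D {\bf 97}, 056022 (2018), arXiv:1712.04468.

\bibitem{ZC} M.~F.~Zoller and K.~G.~Chetyrkin, JHEP {\bf 12}, 119 (2012), arXiv:1209.1516; M.~F.~Zoller, arXiv:1407.6921.

\bibitem{GM} J.~Gegelia and U.-G.~Mei{\ss}ner, Phys. Rev. D {\bf 100}, 046021 (2019), arXiv:1904.03433; arXiv:1909.02733.

\bibitem{Baratella} P.~Baratella, D.~Haslehner, M.~Ruhdorfer, J.~Serra and A.~Weiler, \emph{RG of GR from on-shell amplitudes}, arXiv:2109.06191, Sec.~4.1.2 and Appendix D.

\bibitem{BM} C.~Bauer and A.~V.~Manohar, Phys. Rev. D {\bf 57}, 337 (1998), hep-ph/9708306, and references therein.

\bibitem{BHJ} D.~Boito, D.~Hornung and M.~Jamin, JHEP {\bf 12}, 090 (2015), arXiv:1510.03812. Their eigenvalues are $\lambda_k/4$.

\bibitem{Cottingham} W.~N.~Cottingham, Annals Phys. {\bf 25}, 424 (1963); J.~C.~Collins, Nucl. Phys. B {\bf 149}, 90 (1979).

\bibitem{SVZ} M.~A.~Shifman, A.~I.~Vainshtein and V.~I.~Zakharov, Nucl. Phys. B {\bf 147}, 385 (1979).

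\bibitem{NSVZ} V.~A.~Novikov, M.~A.~Shifman, A.~I.~Vainshtein and V.~I.~Zakharov, Fortsch. Phys. {\bf 32}, 585 (1984).

\bibitem{BG} F.~A.~Berends and R.~Gastmans, Phys. Lett. B {\bf 55}, 311 (1975).

\bibitem{tHooft} G.~'t~Hooft, Nucl. Phys. B {\bf 72}, 461 (1974).

\bibitem{David} F.~David, Phys. Lett. B {\bf 138}, 383 (1984).

\end{thebibliography}

\end{document}
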